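\documentclass[]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\bG}{\mathbf G}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of the Foulon conjecture]{A short proof of the Foulon conjecture for 3-dimensional volume-preserving Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an Anosov flow on a closed $3$-manifold whose measure of maximal entropy is a smooth volume. Gogolev recently proved that such a flow is algebraic, provided that it is $C^7$. We give a short proof which needs only $C^5$. Along periodic orbits which shadow a homoclinic loop, we express the period and the multiplier through a single small parameter, which never has to be computed. The main point is that, in logarithmic coordinates near a saddle, the derivative of the return map differs from the identity by a matrix whose leading term has square zero. The Birkhoff normal form is not used.
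\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Statement of the results}

Throughout, $X^t$ is an Anosov flow on a closed connected $3$-manifold $M$, with generator $X$ and splitting $TM=E^s\oplus\R X\oplus E^u$. We write $\Lambda^r$ for the H\"older--Zygmund class. If $r\notin\N$, including $r=\infty$, this is just $C^r$. If $r\in\N$, it consists of the $C^{r-1}$ maps whose derivatives of order $r-1$ satisfy the Zygmund condition, and it is contained in $C^{r-\varepsilon}$ for all $\varepsilon>0$.

\begin{theorem}
\label{thm_main}
Suppose that $X^t$ is $C^r$, $r\ge5$, and that it preserves a smooth volume which has maximal entropy. Then the lift of $X^t$ to some finite cover of $M$ is conjugate, by a diffeomorphism of class $\Lambda^r$, to
\begin{enumerate}
\item the suspension, with constant roof, of a hyperbolic automorphism of $\T^2$, or
\item a finite lift of the geodesic flow of a closed hyperbolic surface, run at constant speed.
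\end{enumerate}
\end{theorem}

For geodesic flows of negatively curved surfaces this is due to Katok~\cite{Kat}. Foulon~\cite{Fou} proved it for smooth contact flows and conjectured the general case. De Simoi-Leguil-Vinhage-Yang~\cite{DSLVY} stated the result for $C^5$ flows, and introduced the method of comparing periods with multipliers along orbits which shadow a homoclinic loop. Gogolev~\cite{G} pointed out that a term is missing from their expansion of the periods. He then proved the conjecture for $r\ge7$ by carrying both expansions to the next order.

Theorem~\ref{thm_main} is Gogolev's theorem under a weaker hypothesis, with one correction. For integer $r$, the conjugacy is stated in~\cite{G} to be $C^{(r-1)+\operatorname{Lip}}$. In that form the statement is false: Appendix~\ref{app} gives a counterexample for each integer $r\ge5$. This is why we have the Zygmund condition in place of the Lipschitz one. For all other $r$ the conclusions are identical.

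\subsection*{Organization}

Section~2 collects the background and fixes coordinates at a periodic point. Section~3 treats Birkhoff sums along the shadowing orbits, and in particular their periods. Section~4 treats their multipliers. The theorem is deduced in Section~5. The appendix is not needed for the proof.

\subsection*{Comments}

The strategy is that of~\cite{DSLVY} and~\cite{G}. In particular, it is Gogolev's discovery that the terms of order $n^2\mu^{2n}$ force the longitudinal cocycle of Foulon-Hasselblatt~\cite{FH} to vanish. The first-order formula for the periods is due to Gogolev and Rodriguez Hertz~\cite{GRH}. Our coordinates are the usual first step towards a normal form. The series which produces them, and the splitting of a function along the axes in Section~3, are standard devices which also appear in~\cite[Appendix~A]{G}. The final Lie algebra argument is Foulon's~\cite{Fou}; compare Ghys~\cite{Gh}.

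What is new is the local computation. In~\cite{G} it rests on a second-order Birkhoff normal form in finite regularity, a normal form for the return time, and a $C^1$ expansion of the passage near the saddle, obtained from a contraction on a space of sequences. We replace all of these by two observations. First, every Birkhoff sum that we need is a multiple of one sum $\sigma_n$, up to harmless terms. Second, by nilpotency, the derivative of the passage is itself given by such a Birkhoff sum. Thus no asymptotic formula is ever differentiated.

\section{Preliminaries}

Finite covers change neither topological nor metric entropy, so we may assume that $E^s$ and $E^u$ are orientable. Since volume is preserved, the flow is transitive, and the two multipliers of any closed orbit are positive with product $1$. Let $h>0$ be the topological entropy.

\subsection{Synchronization}

The entropy hypothesis enters only through the following standard fact.

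\begin{lemma}
\label{lemma_sync}
A closed orbit of period $T$ has multipliers $e^{\pm hT}$.
\end{lemma}

\begin{proof}
By Bowen-Ruelle~\cite{BR}, the potential $-\frac{d}{dt}\big|_{t=0}\log\|DX^t|_{E^u}\|$ has pressure $0$ and its equilibrium state is the volume. The zero potential has pressure $h$ and, by hypothesis, the same equilibrium state. Two H\"older potentials with a common equilibrium state have the same integral over every closed orbit, once their pressures are subtracted~\cite[Chapter~7]{FiH}.
\end{proof}

\subsection{Longitudinal Anosov cocycle}

Let $p$ be a periodic point with period $T_0$ and stable multiplier $\mu\in(0,1)$. Take a $C^r$ transversal $\cT$ through $p$, with $C^r$ coordinates $(x,y)$, whose $x$-axis and $y$-axis are the local strong stable and strong unstable manifolds of $p$. (In a chart centered at $p$, add parametrizations of these two curves.) Let $F$ be the local return map and $T_0+\tau$ the return time. Then $F$ preserves both axes and $\tau$ vanishes on them. Put
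$$
K(p)=\tau_{xy}(0,0).
$$
Up to a non-zero normalizing factor, this is the value of the longitudinal Anosov cocycle of~\cite{FH} on the orbit of $p$.

Whether $K(p)$ vanishes does not depend on our choices. Indeed, $K(p)$ is the Hessian of $\tau$ at the critical point $p$, evaluated on a stable and an unstable vector. Passing to another such transversal adds $v\circ F-v$ to $\tau$, where $v$ vanishes on the axes, and this changes $K(p)$ by $(\mu\mu^{-1}-1)v_{xy}(0,0)=0$.

We will use~\cite[Theorem~3]{FH}, combined with the Livshits theorem, in the following form; see also~\cite[Section~2.4]{GRH}.

\begin{theorem}[Foulon-Hasselblatt]
\label{thm_FH}
If a $C^3$ volume-preserving Anosov flow on a closed $3$-manifold has $K(p)=0$ at every periodic point $p$, then $E^s\oplus E^u$ is $C^1$.
\end{theorem}

\subsection{Coordinates at a periodic point}

\begin{lemma}
\label{lemma_coord}
There are $C^4$ coordinates on $\cT$ near $p$, with the same axes, in which
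\begin{equation}
\label{eq_F}
F(x,y)=\big(\mu xe^{f(x,y)},\ \mu^{-1}ye^{g(x,y)}\big),
\end{equation}
where $f$ and $g$ are $C^4$ and vanish on both axes.
\end{lemma}

\begin{proof}
Since $F$ is $C^5$ and preserves the axes, it has the form~\eqref{eq_F} in the original coordinates, with $C^4$ functions $f$ and $g$ vanishing at the origin. For $\phi\in\{f,g\}$ let
$$
w_\phi(x,y)=\sum_{j\ge0}\phi\big(F^j(x,0)\big)-\sum_{j\ge1}\phi\big(F^{-j}(0,y)\big).
$$
The iterates of a one-dimensional contraction tend to its fixed point exponentially fast in the $C^4$ norm, so $w_\phi$ is $C^4$. The series telescope, which shows that $\phi+w_\phi\circ F-w_\phi$ vanishes on both axes. Passing to the coordinates $(xe^{w_f},ye^{w_g})$ replaces each $\phi$ by this function.
\end{proof}

We work on a small rectangle about the origin on which $|f|,|g|\le\frac12|\log\mu|$. Let $\cA$ be the space of functions $\phi=xy\,\psi$ with $\psi\in C^2$, and put $[\phi]=\psi(0,0)$. If a $C^4$ function $\phi$ vanishes on both axes, then
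$$
\phi=xy\int_0^1\!\!\int_0^1\phi_{xy}(sx,ty)\,ds\,dt,\qquad
x\phi_x=xy\int_0^1\phi_{xy}(x,ty)\,dt,
$$
and similarly for $y\phi_y$. Therefore
\begin{equation}
\label{eq_A}
\phi,\ x\phi_x,\ y\phi_y\in\cA,\qquad [\phi]=[x\phi_x]=[y\phi_y]=\phi_{xy}(0,0).
\end{equation}
This applies to $f$, $g$ and $\tau$.

\section{Asymptotic formula for Birkhoff sums}

By transitivity, there is an orbit homoclinic to the orbit of $p$. On it choose a point $p_{\rm out}$ of the $y$-axis and a later point $p_{\rm in}$ of the $x$-axis, both interior to our rectangle. Multiplying the coordinates by non-zero constants, we arrange that
$$
p_{\rm out}=(0,1),\qquad p_{\rm in}=(1,0).
$$
Let $G=(G_1,G_2)$ be the Poincar\'e map along this orbit from a neighborhood of $p_{\rm out}$ to a neighborhood of $p_{\rm in}$, and let $T_{\rm exc}$ be the corresponding flight time. Both are $C^4$. The weak stable and weak unstable foliations are transverse, so
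\begin{equation}
\label{eq_transverse}
\partial_yG_2(p_{\rm out})\ne0.
\end{equation}

For large $n$, shadowing gives a closed orbit $\gamma_n$ through points $p_i=(x_i,y_i)$, $0\le i\le n$, of the rectangle such that
$$
p_i=F^i(p_0),\qquad G(p_n)=p_0.
$$
These points depend on $n$, and $p_0\to p_{\rm in}$, $p_n\to p_{\rm out}$ as $n\to\infty$. Set
$$
\Sigma_n\phi=\sum_{i=0}^{n-1}\phi(p_i),\qquad
\sigma_n=\sum_{i=0}^{n-1}x_iy_i.
$$
All $O$-estimates below are uniform in $n$ and in the indices $i,j$. For two sequences we write $\alpha_n\equiv\beta_n$ if there are constants $C_0$ and $C_1$ such that
$$
\alpha_n-\beta_n=C_0+C_1\mu^n+O(n\mu^{2n}).
$$

\begin{proposition}
\label{prop_sums}
\leavevmode
\begin{enumerate}
\item If $\Phi$ is a $C^2$ function near $p_{\rm out}$, then $\Phi(p_n)\equiv0$.
\item If $\phi\in\cA$, then $\Sigma_n\phi=[\phi]\sigma_n+C_\phi\mu^n+O(n\mu^{2n})$ for some constant $C_\phi$.
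\item If $\alpha,\beta\in\R$ and $\alpha\sigma_n+\beta\sigma_n^2\equiv0$, then $\alpha=\beta=0$.
\end{enumerate}
\end{proposition}

The period of $\gamma_n$ is $T_n=nT_0+\Sigma_n\tau+T_{\rm exc}(p_n)$. Hence parts (1) and (2) give
\begin{equation}
\label{eq_period}
T_n-nT_0\equiv K(p)\sigma_n.
\end{equation}

For the proof we only need to know that the orbit is close to an orbit of the linear map.

\begin{lemma}
\label{lemma_orbit}
For $0\le i\le n$,
$$
x_i=\mu^i\big(1+O(n\mu^n)\big),\qquad y_i=\mu^{n-i}\big(1+O(n\mu^n)\big).
$$
\end{lemma}

\begin{proof}
By~\eqref{eq_F},
\begin{equation}
\label{eq_orbit}
x_i=\mu^ix_0\exp\Big(\sum_{0\le j<i}f(p_j)\Big),\qquad
y_i=\mu^{n-i}y_n\exp\Big(-\sum_{i\le j<n}g(p_j)\Big).
\end{equation}
The bound $|f|,|g|\le\frac12|\log\mu|$ gives $x_iy_i=O(\mu^{n/2})$. Since $f,g=O(|xy|)$, the sums in~\eqref{eq_orbit} are bounded. Hence $x_iy_i=O(\mu^n)$, and so the sums are in fact $O(n\mu^n)$.

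In particular, $x_n$ and $y_0$ are $O(\mu^n)$. By~\eqref{eq_transverse}, the pair $(x,G_2)$ is a $C^4$ chart centered at $p_{\rm out}$, and in this chart $p_n$ has coordinates $(x_n,y_0)$. Thus $p_n=p_{\rm out}+O(\mu^n)$, and applying $G$ gives $p_0=p_{\rm in}+O(\mu^n)$. Now substitute $x_0,y_n=1+O(\mu^n)$ into~\eqref{eq_orbit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_sums}]
(1) In the chart $(x,G_2)$ the point $p_n$ is $(x_n,y_0)=(\mu^n,\mu^n)+O(n\mu^{2n})$. Apply Taylor's formula to $\Phi$ in this chart.

(2) Write $\phi=xy\,\psi$. Since $\psi_{xy}$ is bounded,
$$
\psi(x,y)=[\phi]+\psi_1(x)+\psi_2(y)+O(|xy|),
$$
where $\psi_1(x)=\psi(x,0)-[\phi]$ and $\psi_2(y)=\psi(0,y)-[\phi]$ are Lipschitz and vanish at $0$. The first term contributes $[\phi]\sigma_n$ to $\Sigma_n\phi$, and the last one contributes $O(n\mu^{2n})$. By Lemma~\ref{lemma_orbit},
$$
x_iy_i\big(\psi_1(x_i)+\psi_2(y_i)\big)
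=\mu^n\big(\psi_1(\mu^i)+\psi_2(\mu^{n-i})\big)+O\big(n\mu^{2n}(\mu^i+\mu^{n-i})\big).
$$
Summing over $i$ proves the claim with $C_\phi=\sum_{i\ge0}\psi_1(\mu^i)+\sum_{i\ge1}\psi_2(\mu^i)$, because the omitted tails of these series are $O(\mu^n)$.

(3) By Lemma~\ref{lemma_orbit}, $\sigma_n/(n\mu^n)\to1$. Hence each of the sequences
$$
1,\quad \sigma_n,\quad \mu^n,\quad \sigma_n^2,\quad n\mu^{2n}
$$
is negligible compared with the one before it. A linear combination of the first four which is $O(n\mu^{2n})$ must therefore be trivial.
\end{proof}

\section{Asymptotic formula for the multipliers}

\begin{proposition}
\label{prop_multiplier}
Let $a=[g]$. The unstable multiplier $\lambda_n$ of $\gamma_n$ satisfies
$$
\log\lambda_n+n\log\mu\equiv2a\sigma_n-\tfrac12a^2\sigma_n^2.
$$
\end{proposition}

\begin{proof}
By~\eqref{eq_F}, the matrix of $DF$ in the frame $(x\partial_x,y\partial_y)$ is $I+L$, where
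$$
L=\begin{pmatrix}xf_x&yf_y\\ xg_x&yg_y\end{pmatrix}.
$$
By~\eqref{eq_A}, the entries of $L$ belong to $\cA$, and
\begin{equation}
\label{eq_L}
L=xy\big(N+O(|x|+|y|)\big),\qquad
N=\begin{pmatrix}{[f]}&{[f]}\\ {[g]}&{[g]}\end{pmatrix}.
\end{equation}

\smallskip
\noindent{\bfseries Step 1: }{\it The matrix $N$ has square zero.}
The function
$$
\log\det DF=f+g+\log(1+\operatorname{tr}L+\det L)
$$
belongs to $\cA$, and $[\log\det DF]=2([f]+[g])$. The multipliers of $\gamma_n$ have product $1$, so Proposition~\ref{prop_sums} gives
$$
0=\Sigma_n\log\det DF+\log|\det DG(p_n)|\equiv2([f]+[g])\sigma_n.
$$
Hence $[f]+[g]=0$, and $N^2=([f]+[g])N=0$.

\smallskip
\noindent{\bfseries Step 2: }{\it The derivative of the passage is a Birkhoff sum.}
Let $L_i=L(p_i)$. In our frame, $DF^n(p_0)$ has the matrix $B=(I+L_{n-1})\cdots(I+L_0)$. Expand this product. By~\eqref{eq_L}, Lemma~\ref{lemma_orbit} and Step~1,
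$$
L_jL_i=O\big(\mu^{2n}(\mu^i+\mu^{n-i}+\mu^j+\mu^{n-j})\big),
$$
so the terms with two factors add up to $O(n\mu^{2n})$. Since $\|L_i\|\le C\mu^n$, the terms with more factors have total norm at most $\sum_{k\ge3}(Cn\mu^n)^k=O(n\mu^{2n})$. Thus
$$
B=I+\Sigma_nL+O(n\mu^{2n}).
$$
In particular, $B=I+O(n\mu^n)$. Moreover, Proposition~\ref{prop_sums}(2) gives $B_{22}=1+a\sigma_n+C'\mu^n+O(n\mu^{2n})$ for a constant $C'$. As $\sigma_n=O(n\mu^n)$, it follows that
\begin{equation}
\label{eq_B}
\log B_{22}\equiv a\sigma_n-\tfrac12a^2\sigma_n^2.
\end{equation}

\smallskip
\noindent{\bfseries Step 3: }{\it Taking the trace.}
In the frame $(\partial_x,\partial_y)$ we have $DF^n(p_0)=\operatorname{diag}(x_n,y_n)\,B\,\operatorname{diag}(x_0,y_0)^{-1}$. Since $x_n,y_0=O(\mu^n)$ and $B_{12},B_{21}=O(n\mu^n)$,
$$
\frac{y_0}{y_n}DF^n(p_0)=
\begin{pmatrix}
\dfrac{x_ny_0}{x_0y_n}B_{11}&\dfrac{x_n}{y_n}B_{12}\\[10pt]
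\dfrac{y_0}{x_0}B_{21}&B_{22}
\end{pmatrix}
=\begin{pmatrix}0&0\\0&B_{22}\end{pmatrix}+O(n\mu^{2n}).
$$
Multiply by $DG(p_n)$ and take the trace:
$$
\frac{y_0}{y_n}\big(\lambda_n+\lambda_n^{-1}\big)=\partial_yG_2(p_n)\,B_{22}+O(n\mu^{2n}).
$$
By~\eqref{eq_transverse} the right side has a non-zero limit, which is positive because the left side is. So $\lambda_n$ has order $\mu^{-n}$, and the term containing $\lambda_n^{-1}$ is $O(\mu^{2n})$. By~\eqref{eq_orbit}, $y_0/y_n=\mu^ne^{-\Sigma_ng}$. Taking logarithms, we obtain
$$
\log\lambda_n+n\log\mu=\Sigma_ng+\log\partial_yG_2(p_n)+\log B_{22}+O(n\mu^{2n}).
$$
By Proposition~\ref{prop_sums}, $\Sigma_ng\equiv a\sigma_n$ and $\log\partial_yG_2(p_n)\equiv0$. Together with~\eqref{eq_B}, this proves the formula.
\end{proof}

\section{Proof of the theorem}

By Lemma~\ref{lemma_sync}, $\log\lambda_n+n\log\mu=h(T_n-nT_0)$. Comparing~\eqref{eq_period} with Proposition~\ref{prop_multiplier}, we find
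$$
\big(hK(p)-2a\big)\sigma_n+\tfrac12a^2\sigma_n^2\equiv0.
$$
By Proposition~\ref{prop_sums}(3), $a=0$ and $K(p)=0$. The periodic point $p$ was arbitrary, so $E^s\oplus E^u$ is $C^1$ by Theorem~\ref{thm_FH}.

The rest is classical, and~\cite{G} concludes by quoting the rigidity theorems of Foulon and de la Llave. Since~\cite{Fou} is written for $C^\infty$ flows, we give the argument in finite regularity.

\subsection{The algebraic model}

The weak stable and weak unstable distributions are $C^1$~\cite{HK}. Intersecting them with $E^s\oplus E^u$, we see that $E^s$ and $E^u$ are $C^1$. Choose a nowhere vanishing $C^1$ section $U_0$ of $E^u$ and write
$$
DX^tU_0(q)=e^{ht+c(q,t)}U_0(X^tq).
$$
Then $c$ is a $C^1$ cocycle, which vanishes on closed orbits by Lemma~\ref{lemma_sync}. By the $C^1$ Livshits theorem~\cite{Liv,LMM}, any such cocycle has the form $u\circ X^t-u$ with $u\in C^1$. Put $U=e^uU_0$, and construct a section $S$ of $E^s$ in the same way. These $C^1$ fields satisfy
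\begin{equation}
\label{eq_frame}
X^t_*U=e^{ht}U,\qquad X^t_*S=e^{-ht}S.
\end{equation}
The continuous field $[S,U]$ is therefore flow invariant. By hyperbolicity it equals $\kappa X$ for an invariant function $\kappa$, and by transitivity $\kappa$ is constant. Thus
$$
[X,S]=hS,\qquad [X,U]=-hU,\qquad [S,U]=\kappa X.
$$

Let $\bG$ be the simply connected group with this Lie algebra, and let $\bar X,\bar S,\bar U$ be the corresponding left-invariant fields. The fields $(\bar X,X)$, $(\bar S,S)$, $(\bar U,U)$ span an involutive $C^1$ distribution on $\bG\times M$. Their constant linear combinations are complete, so each leaf covers both factors. As $\bG$ is simply connected, a leaf is the graph of a $C^1$ covering $\pi\colon\bG\to M$ which sends $\bar X,\bar S,\bar U$ to $X,S,U$. Deck transformations preserve the left-invariant fields, hence are left translations. So $\pi$ induces a $C^1$ diffeomorphism $\Gamma\backslash\bG\to M$, where $\Gamma$ is a cocompact lattice, and it conjugates the flow of $\bar X$ to $X^t$. We now use the standard description of these lattices~\cite[Section~4]{Sc}.

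If $\kappa=0$, then $\bG$ is the group $\mathrm{Sol}=\R^2\rtimes\R$. Here $\Gamma$ meets $\R^2$ in a lattice and projects onto a discrete subgroup of $\R$. An orbit of $\R^2$ is then a toral section with constant return time. The return map is affine and hyperbolic, and it becomes an automorphism when a fixed point is taken as the origin. This is case (1).

If $\kappa\ne0$, then $\bG$ is the universal cover of $\mathrm{PSL}(2,\R)$, and $\bar X$ is conjugate to a multiple of the generator of the diagonal subgroup. Here $\Gamma$ contains a finite index subgroup of the center and projects onto a cocompact Fuchsian group. After passing to a finite index subgroup of $\Gamma$, this Fuchsian group is torsion free. This is case (2).

\subsection{Regularity of the conjugacy}

Local strong unstable leaves are uniformly $C^r$, and $J=\log\|DX^1|_{E^u}\|$ is uniformly $C^{r-1}$ along them. For $q'$ in the local leaf of $q$, \eqref{eq_frame} gives
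$$
\log\|U(q')\|-\log\|U(q)\|=\sum_{j\ge1}\big(J(X^{-j}q')-J(X^{-j}q)\big).
$$
Since $X^{-j}$ contracts the leaves exponentially, the series converges in $C^{r-1}$ as a function of $q'$, uniformly in $q$. Hence the integral curves of $U$ are uniformly $C^r$. The same is true for $S$ and $X$. In other words, $\pi$ is uniformly $C^r$ along the orbits of each of the smooth fields $\bar X,\bar S,\bar U$.

For $r\notin\N$, Journ\'e's lemma~\cite{J} says that a function which is uniformly $C^r$ along two transverse smooth foliations is $C^r$. Applying it first inside the leaves tangent to $\bar X$ and $\bar U$, and then on $\bG$, we get $\pi\in C^r$.

For $r\in\N$, use the elliptic operator $P=\bar X^{2r}+\bar S^{2r}+\bar U^{2r}$. If $\pi_k$ is a component of $\pi$ in a chart, then $P\pi_k$ is a sum of $r$-th derivatives of locally bounded functions, so it lies locally in $\Lambda^{-r}$. Elliptic regularity in the Zygmund scale~\cite[Chapter~13, Section~8]{Tay} gains $2r$ derivatives, so $\pi\in\Lambda^r$. This completes the proof of Theorem~\ref{thm_main}.\qed

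\begin{remark*}
From~\eqref{eq_orbit} and $[f]=-a$ one gets $\sigma_n=n\mu^n-an^2\mu^{2n}+O(n\mu^{2n})$. Substituting this into~\eqref{eq_period} and Proposition~\ref{prop_multiplier} recovers the two expansions of~\cite{G}, including the coefficient $-\frac52a^2$.
\end{remark*}

\appendix

\section{The Lipschitz endpoint}
\label{app}

\begin{proposition}
For every integer $r\ge5$ there is a $C^r$ vector field whose flow satisfies the hypotheses of Theorem~\ref{thm_main}, but has no finite lift which is $C^{(r-1)+\operatorname{Lip}}$ conjugate to one of the two models.
\end{proposition}

\begin{proof}
Let $X_0$ generate the suspension, with roof $T$, of a toral automorphism with eigenvalues $e^{\pm T}$. Near the orbit of the origin there are coordinates $z=(x,y)$, $t\in\R/T\Z$ in which the volume is $dx\,dy\,dt$ and $X_0=\partial_t-x\partial_x+y\partial_y$. Let $\ell(z)$ be smooth for $z\ne0$, supported in a small disc, and equal to $\log\log(1/|z|)$ near $0$. Note that $D^j\ell=o(|z|^{-j})$ for $j\ge1$. Put $v=(xy)^{\lceil r/2\rceil}\ell$ and
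$$
V=v\,\partial_t\quad(r\text{ even}),\qquad
V=v_y\,\partial_x-v_x\,\partial_y\quad(r\text{ odd}).
$$
The field $V$ is divergence free. The bracket $[X_0,V]$ is given by the same formulae with $v$ replaced by $X_0v=(xy)^{\lceil r/2\rceil}X_0\ell$. Hence, for all $j\ge0$,
$$
D^jV=O(|z|^{r-j}\ell),\qquad D^j[X_0,V]=o(|z|^{r-j})\qquad\text{as }z\to0.
$$

Let $H^s$ be the flow of $V$, which is $C^{r-1}$ and preserves volume. Rescaling each dyadic annulus to unit size shows that $D^jH^s=O(|z|^{1-j})$ for $j\ge1$ and $|s|\le1$. Therefore the field
$$
Y=H^1_*X_0=X_0+\int_0^1H^s_*[X_0,V]\,ds
$$
satisfies $D^j(Y-X_0)=o(|z|^{r-j})$ for $j\le r$, and so it is $C^r$. Its flow is conjugate to that of $X_0$ by $H^1$. Thus it is Anosov, and the smooth invariant volume has maximal entropy.

We have $H^1-\operatorname{id}=V+o(|z|^r)=o(|z|^{r-1})$. If $H^1$ were $C^{(r-1)+\operatorname{Lip}}$, Taylor's formula would give $H^1-\operatorname{id}=O(|z|^r)$. This fails on the diagonal $x=y$, where $|V|$ has order $|z|^r\ell$.

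Finally, any $C^1$ conjugacy from a model to a finite lift of $Y$ is a $C^1$ conjugacy between two models, followed by a lift of $H^1$. Pass to covers on which $E^s$ and $E^u$ are orientable. By~\eqref{eq_frame} and transitivity, a $C^1$ conjugacy between models sends the smooth fields $X,S,U$ of one to constant multiples of those of the other, so it is $C^\infty$. Hence no conjugacy is more regular than $H^1$.
\end{proof}

\begin{thebibliography}{DSLVY}

\bibitem[BR]{BR} R. Bowen, D. Ruelle, \emph{The ergodic theory of Axiom A flows.} Invent. Math. 29 (1975), 181--202.

\bibitem[DSLVY]{DSLVY} J. De Simoi, M. Leguil, K. Vinhage, Y. Yang, \emph{Entropy rigidity for 3D conservative Anosov flows and dispersing billiards.} Geom. Funct. Anal. 30 (2020), 1337--1369.

\bibitem[FiH]{FiH} T. Fisher, B. Hasselblatt, \emph{Hyperbolic flows.} European Mathematical Society, 2019.

\bibitem[Fou]{Fou} P. Foulon, \emph{Entropy rigidity of Anosov flows in dimension three.} Ergodic Theory Dynam. Systems 21 (2001), 1101--1112.

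\bibitem[FH]{FH} P. Foulon, B. Hasselblatt, \emph{Zygmund strong foliations.} Israel J. Math. 138 (2003), 157--169.

\bibitem[Gh]{Gh} \'E. Ghys, \emph{Flots d'Anosov dont les feuilletages stables sont diff\'erentiables.} Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 251--270.

\bibitem[G]{G} A. Gogolev, \emph{Higher-order asymptotic formulae for periodic orbits of 3-dimensional volume-preserving Anosov flows and the Foulon conjecture.} arXiv:2610.31823.

\bibitem[GRH]{GRH} A. Gogolev, F. Rodriguez Hertz, \emph{Smooth rigidity for 3-dimensional volume preserving Anosov flows and weighted marked length spectrum rigidity.} arXiv:2210.02295.

\bibitem[HK]{HK} S. Hurder, A. Katok, \emph{Differentiability, rigidity and Godbillon-Vey classes for Anosov flows.} Publ. Math. IH\'ES 72 (1990), 5--61.

\bibitem[J]{J} J.-L. Journ\'e, \emph{A regularity lemma for functions of several variables.} Rev. Mat. Iberoamericana 4 (1988), 187--193.

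\bibitem[Kat]{Kat} A. Katok, \emph{Entropy and closed geodesics.} Ergodic Theory Dynam. Systems 2 (1982), 339--365.

\bibitem[Liv]{Liv} A. N. Livshits, \emph{Homology properties of $Y$-systems.} Math. Notes 10 (1971), 758--763.

\bibitem[LMM]{LMM} R. de la Llave, J. M. Marco, R. Moriy\'on, \emph{Canonical perturbation theory of Anosov systems and regularity results for the Liv\v sic cohomology equation.} Ann. of Math. 123 (1986), 537--611.

\bibitem[Sc]{Sc} P. Scott, \emph{The geometries of 3-manifolds.} Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem[Tay]{Tay} M. E. Taylor, \emph{Partial differential equations III. Nonlinear equations.} Second edition, Springer, 2011.

\end{thebibliography}

\end{document}
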